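\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\gen}{\mathbf{gen}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\qf}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Triviality of the genus over $k(x)$]{Triviality of the genus for groups of type $\textsf{B}_n$ and quaternionic groups of type $\textsf{C}_n$ over $k(x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field and let $K = k(x)$. We prove that every simply connected $K$-group of type $\textsf{B}_n$ is determined, among its $K$-forms, by the isomorphism classes of its maximal $K$-tori. We prove the same for every simply connected $K$-group of type $\textsf{C}_n$ that splits over a quadratic extension. This settles in type $\textsf{B}_n$ the conjecture of Chernousov, Rapinchuk and Rapinchuk on the triviality of the genus over $k(x)$. For $n \geq 3$ it is enough to know the isogeny classes of generic tori.
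\end{abstract}

\maketitle

\section{Main Theorem}

Let $G$ be an absolutely almost simple simply connected algebraic group over a field $K$. Its {\it genus} $\gen_K(G)$ is the set of $K$-isomorphism classes of inner $K$-forms of $G$ that have the same isomorphism classes of maximal $K$-tori as $G$. The genus is {\it trivial} if it consists of the class of $G$ alone. Over a number field, G.~Prasad and A.~Rapinchuk \cite[Theorem 7.5]{PR-WC} proved that the genus is trivial outside the types $\textsf{A}_n$, $\textsf{D}_{2n+1}$ $(n > 1)$ and $\textsf{E}_6$. V.~Chernousov, A.~Rapinchuk and I.~Rapinchuk conjectured the following extension (see \cite[Conjecture 8.10]{RR-survey}).

\vskip2mm

\noindent (G) \parbox[t]{0.9\textwidth}{If $K = k(x)$ with $k$ a number field, and the center of $G$ has order at most $2$, then $\gen_K(G)$ is trivial.}

\vskip2mm

This is known for groups that come from $k$ by base change \cite[Corollary 1.4]{CRR-Tori}. For other groups it has been proved in type $\textsf{A}_1$ (\cite{RR-quat}, cf.\ \cite{GS}), in type $\textsf{G}_2$ \cite{CRR-Spin}, and for the groups of type $\textsf{F}_4$ that split over a quadratic extension \cite[Theorem 1.10]{CRR-Tori}. All these groups are classified by one or two Pfister forms. For general spinor groups, the known results give {\it finiteness} of the genus, over the function field of any curve over a number field: see \cite{CRR-Spin} for forms of odd dimension, and the recent paper \cite{IR} for all forms of dimension $\geq 10$. We prove (G) for two families of unbounded rank.

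\begin{thm}\label{T:Main}
Let $k$ be a number field and $K = k(x)$. Let $G$ be an absolutely almost simple simply connected $K$-group which is either
\begin{enumerate}
\item[\rm (B)] of type $\textsf{B}_n$ with $n \geq 2$, or
\item[\rm (C)] of type $\textsf{C}_n$ with $n \geq 3$, and split by a quadratic extension of $K$.
\end{enumerate}
Then $\gen_K(G)$ is trivial.
\end{thm}

(Class (B) consists of the spinor groups of all quadratic forms of dimension $2n+1$. Class (C) consists of the unitary groups of all hermitian forms of rank $n$ over quaternion algebras with their canonical involution. We make no claim about (G) for the remaining groups of type $\textsf{C}_n$ or for exceptional groups.)

\vskip1.5mm

The argument also shows that these groups are determined by the eigenvalues of their rational points. Following \cite{PR-WC}, semisimple elements $\gamma \in G(K)$ and $\gamma' \in G'(K)$ of infinite order are {\it weakly commensurable} if $\chi(\gamma) = \chi'(\gamma') \neq 1$ for some characters $\chi, \chi'$ of maximal $K$-tori containing them. The groups $G(K)$ and $G'(K)$ are weakly commensurable if every semisimple element of infinite order in either group is weakly commensurable to one in the other.

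\begin{thm}\label{T:WC}
Let $K$ be as above and $n \geq 3$. Let $G$ and $G'$ have rank $n$ and lie both in class {\rm (B)} or both in class {\rm (C)}. If $G(K)$ and $G'(K)$ are weakly commensurable, then $G \simeq G'$ over $K$.
\end{thm}

The proofs, given in \S\ref{S:Proof}, compare the two groups over the fields $\kappa_v((\pi))$, where $\kappa((\pi))$ is a completion of $K$ and $v$ is a place of the number field $\kappa$. Generic tori, constructed by the method of Prasad and Rapinchuk \cite{PR-Gen}, \cite{PR-WC}, carry the hypothesis from $K$ to $\kappa((\pi))$; see \S\ref{S:Gen}. Weak approximation does not carry it further, because $\kappa((\pi))$ is not $\pi$-adically dense in $\kappa_v((\pi))$. In \S\ref{S:Quad} we single out tori that can nevertheless be approximated, and show that they determine a quadratic form of odd dimension. For hermitian forms of even rank one must also construct a global similarity factor, which requires comparing different real places of $\kappa$. This is done in \S\ref{S:Herm}.

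\section{A condition for isometry of quadratic forms}\label{S:Quad}

\subsection{Notation and a local-global principle} All fields have characteristic zero and all forms are nondegenerate. We refer to \cite{Lam} for quadratic forms. We write $W(E)$ for the Witt ring of a field $E$, $I^jE$ for the powers of its fundamental ideal, and $n_Q = \qf{1,-a} \otimes \qf{1,-b}$ for the norm form of a quaternion algebra $Q = (a,b)$. A form of dimension $2n+1$ is {\it normalized} if its determinant is $(-1)^n$ modulo squares. This property depends only on the Witt class, and every form of odd dimension has a normalized scalar multiple. The signature of a normalized form at any ordering is $\equiv 1 \pmod 4$.

By Springer's theorem \cite[Ch.~VI, \S1]{Lam}, every form over $\ell((\pi))$ can be written as $q_0 \perp \pi q_1$ with $q_0, q_1$ defined over $\ell$. Such a form is anisotropic if and only if $q_0$ and $q_1$ are, and $W(\ell((\pi))) = W(\ell) \oplus \pi W(\ell)$.

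From now on $K = k(x)$ with $k$ a number field. Let $\mathcal{E}$ be the set of completions of $K$ at the discrete valuations trivial on $k$. We write each $E \in \mathcal{E}$ as $\kappa((\pi))$, where $\kappa$ is a finite extension of $k$ and $\pi$ is a monic irreducible polynomial or $1/x$. For a place $v$ of $\kappa$ we put $E_v = \kappa_v((\pi))$.

\begin{lemma}\label{L:Hasse}
A class in $W(K)$ that vanishes in every $W(E_v)$ is zero.
\end{lemma}
\begin{proof}
By the theorems of Springer and Hasse--Minkowski, the class vanishes over every $E \in \mathcal{E}$. So all its second residues are zero, and by Milnor's exact sequence \cite[Ch.~IX, \S3]{Lam} it comes from $W(k)$. Finally, $W(k)$ embeds in $W(k((x)))$.
\end{proof}

\subsection{Patterns} Let $q$ be a form of dimension $2n+1$ over a field $E$. An $n$-tuple $(d_1, \ldots , d_n)$ of square classes of $E$ is a {\it pattern} of $q$ if
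$$
q \simeq \qf{c} \perp a_1\qf{1,-d_1} \perp \cdots \perp a_n\qf{1,-d_n} \quad \text{for some} \quad c, a_i \in E^{\times}.
$$
For $Q = (a,b)$, let $\tau_Q = \qf{a,b,-ab}$. This is the normalized ternary form with Witt class $1 - n_Q$. We have
\begin{equation}\label{E:tern}
(d) \ \text{is a pattern of} \ \tau_Q \iff E(\sqrt{d}) \ \text{splits} \ Q.
\end{equation}
Indeed, if $E(\sqrt d)$ splits $Q$, then $Q \simeq (d,b')$ for some $b'$, and $\tau_Q \simeq \qf{d} \perp b'\qf{1,-d}$. Conversely, if $(d)$ is a pattern, then $\tau_Q$ is isotropic over $E(\sqrt d)$.

\begin{lemma}\label{L:Approx}
Let $q, q'$ be forms of dimension $2n+1$ over $E \in \mathcal{E}$ with the same patterns, and let $F = E_v$. Then the anisotropic parts $\psi, \psi'$ of $q_F, q'_F$ have the same dimension and the same patterns.
\end{lemma}
\begin{proof}
Let $\dim \psi = 2m+1$ and let $(d_1, \ldots , d_m)$ be a pattern of $\psi$, so that
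$$
\psi \simeq \qf{c, a_1, -a_1d_1, \ldots , a_m, -a_md_m}.
$$
Modulo squares, each entry lies in $\kappa_v^{\times}$ or in $\pi\kappa_v^{\times}$. Sorting the entries gives $\psi = \psi_0 \perp \pi\psi_1$ with $\psi_0, \psi_1$ diagonal and anisotropic over $\kappa_v$. Write $q = q_0 \perp \pi q_1$ with $q_i$ defined over $\kappa$. By Springer's theorem, $(q_i)_{\kappa_v}$ is the orthogonal sum of $\psi_i$ and copies of $\qf{1,-1}$.

Approximate the corresponding orthogonal basis of $(q_i)_{\kappa_v}$ by a $\kappa$-basis and apply the Gram--Schmidt process. Since $\kappa_v^{\times 2}$ is open, this gives a diagonalization of $q_i$ over $\kappa$ whose entries have the same square classes in $\kappa_v$ as before. Now group the resulting entries of $q$ as they were grouped in $\psi$ and in the hyperbolic planes. We obtain a pattern of $q$ whose image over $F$ is $(d_1, \ldots , d_m, 1, \ldots , 1)$.

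This is also a pattern of $q'$. Hence $q'_F$ is Witt equivalent to a form of dimension $2m+1$ with pattern $(d_1, \ldots , d_m)$. In particular $\dim \psi' \leq \dim \psi$, and equality holds by symmetry. So that form is $\psi'$. Thus every pattern of $\psi$ is one of $\psi'$, and the converse again follows by symmetry.
\end{proof}

Suppose that $\ell = \kappa_v$ is nonarchimedean, possibly dyadic, and let $F = \ell((\pi))$. Let $D$ be the quaternion division algebra over $\ell$ and $\nu = n_D$. Recall that $\nu$ represents every element of $\ell^{\times}$, that $I^2\ell = \{0, \nu\}$ and $I^3\ell = 0$, and that every quadratic extension of $\ell$ splits $D$ \cite[Ch.~VI, \S2]{Lam}. Since $I^jF = I^j\ell \oplus \qf{1,-\pi} I^{j-1}\ell$, we get
\begin{equation}\label{E:I3}
I^3F = \{0, \rho\}, \qquad I^4F = 0,
\end{equation}
where $\rho = \qf{1,-\pi} \otimes \nu$ is anisotropic.

\begin{lemma}\label{L:Local}
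A normalized anisotropic form $\psi$ over $F = E_v$ is determined by its dimension and its patterns.
\end{lemma}
\begin{proof}
If $v$ is complex, then $\psi = \qf{1}$.

Let $v$ be real. Then $F$ has two orderings, and the two signatures embed $W(F)$ in $\mathbb{Z}^2$. Fix an ordering. The Witt index of $\psi$ over the real closure is the largest number of positive entries in a pattern: a positive entry gives a hyperbolic plane, and the bound is attained by pairing diagonal entries of opposite signs. So the absolute value of the signature is determined. As the signature is $\equiv 1 \pmod 4$, so is the signature itself.

Let $v$ be nonarchimedean. For every nonsquare $u \in \ell^{\times}$ we can write $D = (u,w')$ with $w' \in \ell^{\times}$. The description of $I^2F$ therefore shows that every class in $I^2F/I^3F$ is represented by $n_Q$, where $Q$ is split or is one of the division algebras
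\begin{equation}\label{E:list}
D_F, \qquad (u, w\pi) \quad (u, w \in \ell^{\times}, \ u \notin \ell^{\times 2}).
\end{equation}
For each algebra in (\ref{E:list}) we have $\rho \simeq n_Q \otimes \qf{1,c}$ for some $c$. This is clear for $D_F$. For $(u,w\pi)$ it follows from $\rho \simeq \qf{1,-w\pi} \otimes \nu$ and $D = (u,w')$.

As $\psi$ is normalized, $1 - \psi \in I^2F$. Hence $\psi = 1 - n_Q + \varepsilon\rho$ in $W(F)$, with $Q$ as above and $\varepsilon \in \{0,1\}$. There are four possibilities:
$$
\begin{array}{c|c|c}
 & \varepsilon = 0 & \varepsilon = 1 \\ \hline
Q \ \text{split} & \psi = \qf{1} & \dim \psi = 7 \\
Q \ \text{division} & \psi = \tau_Q & \psi = \qf{1} \perp c\, n_Q
\end{array}
$$
The last form is anisotropic because it is a subform of $\rho$. Thus $\psi$ is determined by its dimension if this is $1$ or $7$, and by its dimension and $Q$ if it is $3$ or $5$.

In dimension $3$, the patterns determine the quadratic splitting fields of $Q$ by (\ref{E:tern}). The same holds in dimension $5$. Indeed, if $F(\sqrt d)$ splits $Q$, then $\qf{1,-d}$ divides $n_Q$, so $(d,d)$ is a pattern. Conversely, if $(d,d)$ is a pattern, then $\psi = 1$ in $W(F(\sqrt d))$, so $n_Q$ becomes hyperbolic.

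It remains to see that the algebras (\ref{E:list}) are determined by their quadratic splitting fields. The field $F(\sqrt{w\pi})$ splits $(u,w\pi)$. It does not split $D$, because its residue field is $\ell$. Next suppose that $(u,w\pi)$ and $(u_1,w_1\pi)$ have the same quadratic splitting fields. Then $\ell(\sqrt u)((\pi))$ splits the second algebra, so $u_1 \in u\ell^{\times 2}$. The field $F(\sqrt{w\pi})$ splits it too, so $(u,ww_1)$ is split over $\ell$. Hence the two algebras are isomorphic.
\end{proof}

Lemmas \ref{L:Hasse}, \ref{L:Approx} and \ref{L:Local} together give the following.

\begin{prop}\label{P:Quad}
Let $q, q'$ be normalized forms of dimension $2n+1$ over $K$, with $n \geq 1$. If they have the same patterns over every $E \in \mathcal{E}$, then $q \simeq q'$.
\end{prop}

\section{Generic tori and passage to completions}\label{S:Gen}

Let $G$ be a simply connected group of type $\textsf{B}_n$ or $\textsf{C}_n$ over a field $E$, with $n \geq 1$. The automorphism group of its root system is the Weyl group $\mathcal{W}$, the group of signed permutations of the standard basis $e_1, \ldots , e_n$ of $\mathbb{Q}^n$. So the Galois action on the character group $X(T)$ of a maximal $E$-torus $T$ gives a homomorphism $\theta_T \colon \mathrm{Gal}(\overline{E}/E) \to \mathcal{W}$. Its conjugacy class is the {\it type} of $T$. We call $T$ {\it generic} if $\theta_T$ is surjective. The next lemma and its proof are due to Prasad and Rapinchuk (cf.\ \cite{PR-Gen}).

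\begin{lemma}\label{L:Gen}
Let $G$ be as above, defined over a finitely generated field $L$. Let $v_1, \ldots , v_r$ be inequivalent nontrivial absolute values of $L$, and let $T_i$ be a maximal $L_{v_i}$-torus of $G$. Then $G$ has a generic maximal $L$-torus that is $G(L_{v_i})$-conjugate to $T_i$ for each $i$.
\end{lemma}
\begin{proof}
A finitely generated field embeds in $\mathbb{Q}_p$ for infinitely many $p$ \cite{Cas}. Apply this to a finite extension of $L$ that splits $G$. For each conjugacy class of $\mathcal{W}$ we can then add to our list a new absolute value, whose completion is a field $\mathbb{Q}_p$ over which $G$ splits. There we prescribe an unramified maximal torus on which Frobenius acts through the given class. Such a torus exists by Lang's theorem and Hensel's lemma.

For each $v$ in the enlarged list, consider the regular semisimple elements of $\mathrm{Lie}(G)(L_v)$ whose centralizer is $G(L_v)$-conjugate to the prescribed torus. By the implicit function theorem they form a nonempty open set. Weak approximation gives an element of $\mathrm{Lie}(G)(L)$ in all these sets. Let $T$ be its centralizer. The image of $\theta_T$ meets every conjugacy class of $\mathcal{W}$, so it equals $\mathcal{W}$.
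\end{proof}

For simply connected $K$-groups $G, G'$ of the same type $\textsf{B}_n$ or $\textsf{C}_n$, consider the following condition.

\vskip2mm

\noindent $(*)$ \parbox[t]{0.9\textwidth}{Every generic maximal $K$-torus of either group is $K$-isogenous (if $n \geq 3$) or $K$-isomorphic (if $n = 2$) to a maximal $K$-torus of the other.}

\begin{prop}\label{P:Types}
If $(*)$ holds, then $G$ and $G'$ have the same types of maximal tori over every $E \in \mathcal{E}$.
\end{prop}
\begin{proof}
(cf.\ \cite[\S4]{PR-WC}) By Lemma \ref{L:Gen}, a given maximal $E$-torus of $G$ is conjugate to a generic $K$-torus $T$. Let $T' \subset G'$ be the torus provided by $(*)$. By symmetry, it suffices to show that $T$ and $T'$ have the same type.

The isogeny gives $f \in \mathrm{GL}_n(\mathbb{Q})$ with $f\theta_{T'}f^{-1} = \theta_T$. Comparing the orders of the images, we see that $\theta_{T'}$ is surjective and that $f$ normalizes $\mathcal{W}$. So $f$ is a similitude of the standard inner product, and it permutes the two conjugacy classes of reflections. These have $n$ and $n(n-1)$ elements. If $n \geq 3$, it follows that $f$ permutes the coordinate axes, whence $f \in \mathbb{Q}^{\times}\mathcal{W}$. If $n = 2$, then $f$ is an automorphism of the weight lattice, hence an isometry of it. This lattice is square and its isometry group is $\mathcal{W}$. In both cases $\theta_T$ and $\theta_{T'}$ are conjugate under $\mathcal{W}$.
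\end{proof}

\section{On hermitian forms over quaternion algebras}\label{S:Herm}

\subsection{Tori and trace forms} Let $Q$ be a quaternion algebra over a field $E$, with its canonical involution. A hermitian form $h$ on $V = Q^n$ has a diagonalization $\qf{c_1, \ldots , c_n}$ with $c_i \in E^{\times}$, and each $c_i$ may be multiplied by a nonzero reduced norm. Put $q_h = n_Q \otimes \qf{c_1, \ldots , c_n}$. By Jacobson's theorem, $q_h$ determines $h$; the analogous statement holds for hermitian forms over a quadratic extension \cite[Ch.~10, \S1]{Sch}. At an ordering of $E$ where $Q$ is definite, the {\it signature} of $h$ is that of $\qf{c_1, \ldots , c_n}$.

Let $\mathcal{S}(h)$ be the set of isomorphism classes of \'etale $E$-algebras $B$ of degree $n$ such that $h \simeq \Tr_{B/E}\qf{\alpha}$ for some $\alpha \in B^{\times}$. Here the quadratic trace form is regarded as a hermitian form over $Q$. For a maximal $E$-torus $T$ of $\mathrm{SU}(h)$, let $B_T$ be the \'etale algebra attached to the Galois set of the $n$ pairs $\{\pm e_i\}$. It depends only on the type of $T$. We recall a standard description of these algebras.

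\begin{lemma}\label{L:Trace}
The set $\mathcal{S}(h)$ consists of the classes of the algebras $B_T$.
\end{lemma}
\begin{proof}
If $h \simeq \Tr_{B/E}\qf{\alpha}$, then $\mathrm{SU}(h)$ contains $\mathrm{R}_{B/E}(\mathrm{SL}_{1, Q \otimes B})$, and any maximal $E$-torus $T$ of this subgroup has $B_T \simeq B$.

Conversely, let $T$ be given. Over $\overline{E}$, the algebra $\mathrm{End}_Q(V)$ is the endomorphism algebra of a symplectic space of dimension $2n$. The projections onto the planes with weights $\pm e_i$ are self-adjoint, and their span descends to an algebra $B \simeq B_T$ of self-adjoint operators on $V$. By a dimension count, $V$ is free of rank one over $Q \otimes B$. Since $B$ is self-adjoint, $h$ is the transfer of a hermitian form on this module, and such a form is $\qf{\alpha}$ with $\alpha \in B^{\times}$.
\end{proof}

We will use the identity
\begin{equation}\label{E:bin}
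\qf{c,c'} \simeq \Tr_{B/E}\qf{c/2} \quad \text{for} \quad B = E[t]/(t^2 - cc').
\end{equation}

\subsection{Comparison over a completion} In this subsection $E = \kappa((\pi)) \in \mathcal{E}$, and $h, h'$ are hermitian forms of rank $n$ over the same quaternion $E$-algebra $Q$, with $\mathcal{S}(h) = \mathcal{S}(h')$. We can write $Q = (a,b)$ or $Q = (a,b\pi)$ with $a, b \in \kappa^{\times}$.

\begin{lemma}\label{L:Abs}
At an ordering of $E$ where $Q$ is definite, the signatures of $h$ and $h'$ have the same absolute value.
\end{lemma}
\begin{proof}
Let $R$ be the real closure. The absolute value of the signature of $\Tr_{B/E}\qf{\alpha}$ is at most the number of factors $R$ in $B \otimes_E R$. Pairing diagonal entries of $h$ of opposite signs and using (\ref{E:bin}), we find $B \in \mathcal{S}(h)$ for which equality holds. So the absolute value is the minimum of this number over $\mathcal{S}(h)$.
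\end{proof}

\begin{lemma}\label{L:Fin}
Let $n$ be even and let $v$ be a nonarchimedean place of $\kappa$. Then $q_h \simeq q_{h'}$ over $F = E_v$.
\end{lemma}
\begin{proof}
We may assume that $Q_F$ is a division algebra. Both forms lie in $I^3F = \{0,\rho\}$. By symmetry, it is enough to assume that $q_h$ is hyperbolic over $F$ and prove the same for $q_{h'}$. We claim that $h$ has a diagonalization $\qf{c_1, \ldots , c_n}$ over $E$ such that $F(\sqrt{d_j})$ splits $Q$ for every $d_j = c_{2j-1}c_{2j}$.

Suppose first that $Q = (a,b)$, so that $Q_F = D_F$. Write $h = h_0 \perp \pi h_1$ with $h_i$ diagonal over $\kappa$ of rank $n_i$. Then $q_h = n_0\nu + n_1\pi\nu$ in $W(F)$, so $n_0$ and $n_1$ are even. Pair the entries within $h_0$ and within $h_1$. The reduced norms of the $\kappa$-algebra $(a,b)$ meet every square class of $\kappa_v$. After multiplying entries by such norms, each $d_j$ is, modulo squares, a nonsquare of $\kappa_v$. This proves the claim in this case.

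Suppose now that $Q = (a,b\pi)$, so that $a \notin \kappa_v^{\times 2}$. As $-b\pi$ is a reduced norm, $h$ is given by a diagonal form $\varphi$ over $\kappa$. Then $q_h = \qf{1,-b\pi} \otimes \qf{1,-a} \otimes \varphi$, so $\qf{1,-a} \otimes \varphi$ is hyperbolic over $\kappa_v$. Thus, as a hermitian form for $\kappa_v(\sqrt a)/\kappa_v$, the form $\varphi$ is isometric to $\qf{1,a, \ldots , 1,a}$. Approximating the corresponding orthogonal basis over $\kappa(\sqrt a) \subset Q$, we obtain a diagonalization of $h$ with all $d_j \in a\kappa_v^{\times 2}$. The claim follows.

By (\ref{E:bin}), the algebra $\prod_j E(\sqrt{d_j})$ lies in $\mathcal{S}(h) = \mathcal{S}(h')$. Hence $h'$ is a sum of binary forms $\Tr_{E(\sqrt{d_j})/E}\qf{\alpha_j}$. Such a form has determinant $d_jN(\alpha_j)$, where $N$ is the norm, so it is similar to $\qf{1, -N(\alpha_j\sqrt{d_j})}$. Since $F(\sqrt{d_j})$ embeds in $Q_F$, the element $N(\alpha_j\sqrt{d_j})$ is a value of $n_Q$ over $F$. Therefore $q_{h'}$ is hyperbolic over $F$.
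\end{proof}

A real place $v$ of $\kappa$ gives two orderings of $E$, according to the sign of $\pi$. Call $v$ {\it interior} if at both of them $Q$ is definite and $h$ has nonzero signature. By Lemma \ref{L:Abs} the same then holds for $h'$. For such $v$, let $\eta_v(h) \in \{\pm 1\}$ be the sign of the product of the two signatures of $h$.

\begin{lemma}\label{L:Parity}
The product $\eta_v(h)\eta_v(h')$ is the same for all interior places $v$.
\end{lemma}
\begin{proof}
Suppose that it differs at $v$ and $w$. After interchanging the forms if necessary, we have $\eta_v(h) = \eta_w(h)$ and $\eta_v(h') \neq \eta_w(h')$.

Since $Q$ is definite for both signs of $\pi$, we have $Q = (a,b)$. Write $h = h_0 \perp \pi h_1$ with $h_i$ defined over $\kappa$. For $u \in \{v,w\}$, let $s_i(u)$ be the signature of $h_i$ at $u$. The two signatures of $h$ above $u$ are $s_0(u) \pm s_1(u)$, so
\begin{equation}\label{E:eta}
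\eta_u(h) = \mathrm{sign}\big(|s_0(u)| - |s_1(u)|\big).
\end{equation}
By (\ref{E:bin}) and Lemma \ref{L:Trace}, the group $\mathrm{SU}(h_i)$ has a maximal $\kappa_u$-torus whose \'etale algebra has exactly $|s_i(u)|$ real factors. Apply Lemma \ref{L:Gen} over $\kappa$ to these tori at $v$ and $w$. The algebra of a generic torus is a field. We thus obtain a number field $\kappa_i \in \mathcal{S}(h_i)$ with exactly $|s_i(u)|$ real places above $u$, for $u = v, w$. (If $h_i = 0$, we omit $\kappa_i$ and put $g_i = 0$ below.)

Now $\kappa_0((\pi)) \times \kappa_1((\pi))$ lies in $\mathcal{S}(h) = \mathcal{S}(h')$. Every square class of $\kappa_i((\pi))$ meets $\kappa_i^{\times}$ or $\pi\kappa_i^{\times}$. Hence
$$
h' \simeq \pi^{m_0}g_0 \perp \pi^{m_1}g_1, \qquad g_i = \Tr_{\kappa_i/\kappa}\qf{\beta_i},
$$
with $\beta_i \in \kappa_i^{\times}$ and $m_i \in \{0,1\}$. The signature $t_i(u)$ of $g_i$ satisfies $|t_i(u)| \leq |s_i(u)|$. On the other hand, by Lemma \ref{L:Abs}, one of the signatures of $h'$ above $u$ has absolute value $|s_0(u)| + |s_1(u)|$. It follows that $|t_i(u)| = |s_i(u)|$ for $i = 0, 1$.

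If $m_0 = m_1$, then $\eta_u(h') = (-1)^{m_0}$. If $m_0 \neq m_1$, then $\eta_u(h') = (-1)^{m_0}\eta_u(h)$ by (\ref{E:eta}). In both cases $\eta_v(h') = \eta_w(h')$, a contradiction.
\end{proof}

\subsection{A global similarity factor}

\begin{prop}\label{P:Herm}
Let $h, h'$ be hermitian forms of rank $n$ over a quaternion $K$-algebra $Q$. If $\mathcal{S}(h_E) = \mathcal{S}(h'_E)$ for all $E \in \mathcal{E}$, then $h \simeq \lambda h'$ for some $\lambda \in K^{\times}$.
\end{prop}
\begin{proof}
Let $h, h'$ be given by diagonal quadratic forms $\varphi, \varphi'$. By Lemma \ref{L:Hasse} and Jacobson's theorem, it suffices to scale them so that $q_h \simeq q_{h'}$ over every $E_v$. Scaling does not affect the hypothesis. At complex $v$ the algebra $Q$ splits and there is nothing to check. At real $v$ we need the signatures to agree at the orderings where $Q$ is definite.

Let $n$ be odd, and normalize $\varphi$ and $\varphi'$. Then $q_h - q_{h'} = n_Q(\varphi - \varphi') \in I^4K$, and this class vanishes at nonarchimedean $v$ by (\ref{E:I3}). The signatures agree by Lemma \ref{L:Abs}, since both are $\equiv 1 \pmod 4$.

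Let $n$ be even. Lemma \ref{L:Fin} deals with nonarchimedean $v$ for any scaling. It remains to find $\lambda$ such that $h$ and $\lambda h'$ have the same signatures. We may assume that $k$ has a real embedding. Write $Q = (a,b)$ with $a, b \in K^{\times}$. After a fractional linear change of $x$, we may assume that $a$, $b$ and the entries of $\varphi, \varphi'$ are units at infinity. Let $\Sigma$ be the finite set of monic irreducible polynomials at which one of them is not a unit.

For a real embedding $\sigma$ of $k$, let $Z_{\sigma}$ be the set of real roots of the polynomials $\pi^{\sigma}$, $\pi \in \Sigma$. For $t \in \mathbb{R} \setminus Z_{\sigma}$, let $s_{\sigma}(t)$ and $s'_{\sigma}(t)$ be the signatures of $\varphi^{\sigma}(t)$ and $\varphi'^{\sigma}(t)$. Put
$$
U_{\sigma} = \{\, t \in \mathbb{R} \setminus Z_{\sigma} \ \mid \ a^{\sigma}(t) < 0, \ b^{\sigma}(t) < 0, \ s_{\sigma}(t) \neq 0 \,\}.
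$$
This is a union of components of $\mathbb{R} \setminus Z_{\sigma}$.

The real places of $k[x]/(\pi)$ are the pairs $(\sigma, t_0)$ with $t_0$ a real root of $\pi^{\sigma}$. The two orderings above such a place record the signs of functions immediately to the left and to the right of $t_0$. Similarly, the orderings of $k((1/x))$ record signs near $\pm\infty$. Every component of $\mathbb{R} \setminus Z_{\sigma}$ contains a rational number, so Lemma \ref{L:Abs} gives $|s_{\sigma}| = |s'_{\sigma}|$ wherever $a^{\sigma}$ and $b^{\sigma}$ are negative. We therefore need $\lambda$ such that $\lambda^{\sigma}$ has sign $\varepsilon_{\sigma} := s'_{\sigma}/s_{\sigma}$ on $U_{\sigma}$ for all $\sigma$.

A place $(\sigma,t_0)$ with $t_0 \in Z_{\sigma}$ is interior exactly when both adjacent intervals lie in $U_{\sigma}$. By Lemma \ref{L:Parity}, for a fixed $\pi \in \Sigma$ the functions $\varepsilon_{\sigma}$ change sign either at all interior places of $k[x]/(\pi)$ or at none of them. Let $f$ be the product of those $\pi \in \Sigma$ that have an interior place with a change of sign. Then $\varepsilon_{\sigma} \cdot \mathrm{sign}(f^{\sigma})$ extends to a locally constant function on the closure $\overline{U}_{\sigma} \subset \mathbb{R}$. This closure is a finite disjoint union of closed intervals. So there is a nonzero real polynomial $g_{\sigma}$ that has no zero on $\overline{U}_{\sigma}$ and has this function as its sign there.

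If $U_{\sigma}$ is unbounded, then by our choice of coordinate it contains neighborhoods of both $+\infty$ and $-\infty$, and $\varepsilon_{\sigma}$ takes the same value on them. This forces $\deg g_{\sigma} \equiv \deg f \pmod 2$. If $U_{\sigma}$ is bounded, we can arrange the same congruence by multiplying $g_{\sigma}$ by a linear polynomial that is positive on $\overline{U}_{\sigma}$. After multiplication by powers of $x^2+1$, all the $g_{\sigma}$ have a common degree $N$.

On $\overline{U}_{\sigma}$ we have $|g_{\sigma}(t)| \geq c(1+|t|)^N$ for some $c > 0$, so small changes of the coefficients preserve the sign. By weak approximation in $k$, there is a nonzero $g \in k[x]$ such that $g^{\sigma}$ has the sign of $g_{\sigma}$ on $\overline{U}_{\sigma}$ for all $\sigma$. Then $\lambda = fg$ has the required property.
\end{proof}

\section{Proof of the Main Theorem}\label{S:Proof}

Both theorems will follow from the next statement.

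\begin{prop}\label{P:Main}
Let $G$ and $G'$ have rank $n$ and lie both in class {\rm (B)} or both in class {\rm (C)}. If $(*)$ holds, then $G \simeq G'$ over $K$.
\end{prop}
\begin{proof}
By Proposition \ref{P:Types}, the two groups have the same types of maximal tori over every $E \in \mathcal{E}$. For $d \in E^{\times}$, let $\chi_d$ be the character of $\mathrm{Gal}(\overline{E}/E)$ given by its action on $\sqrt d$.

\vskip2mm

{\it Case 1. Class} (B). Write $G = \mathrm{Spin}(q)$ and $G' = \mathrm{Spin}(q')$ with $q, q'$ normalized. The homomorphism $\mathrm{diag}(\chi_{d_1}, \ldots , \chi_{d_n})$ is the type of a maximal $E$-torus of $G$ if and only if $(d_1, \ldots , d_n)$ is a pattern of $q_E$. Indeed, a pattern gives such a torus as the preimage of the product of the special orthogonal groups of the binary summands. Conversely, take a torus of this type. In the vector representation, the weight spaces of $\pm e_i$ span mutually orthogonal planes defined over $E$. The Galois group acts on the two isotropic lines of the $i$-th plane through $\chi_{d_i}$, so this plane is similar to $\qf{1,-d_i}$.

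Thus $q$ and $q'$ have the same patterns over every $E \in \mathcal{E}$, and $q \simeq q'$ by Proposition \ref{P:Quad}.

\vskip2mm

{\it Case 2. Class} (C). Write $G = \mathrm{SU}(h)$ and $G' = \mathrm{SU}(h')$, with $h, h'$ hermitian over quaternion algebras $Q, Q'$. If $E(\sqrt d)$ splits $Q$, then the subgroup $(\mathrm{SL}_{1,Q})^n$ of $G$ contains a maximal $E$-torus of type $\chi_d \cdot \mathrm{id}$. So $G'$ contains one as well. Hence $E(\sqrt d)$ splits $G'$, and therefore splits $Q'$. The converse holds by symmetry. By (\ref{E:tern}) and Proposition \ref{P:Quad} we get $\tau_Q \simeq \tau_{Q'}$, that is, $Q \simeq Q'$.

Lemma \ref{L:Trace} now gives $\mathcal{S}(h_E) = \mathcal{S}(h'_E)$ for all $E \in \mathcal{E}$. By Proposition \ref{P:Herm} the forms $h$ and $h'$ are similar, so $G \simeq G'$.
\end{proof}

{\it Proof of Theorem \ref{T:Main}.} Let $G'$ represent a class in $\gen_K(G)$. Then $(*)$ holds. If $G$ is in class (B), so is $G'$. If $G$ is in class (C), then $(\mathrm{SL}_{1,Q})^n \subset G$ contains a maximal $K$-torus that splits over a quadratic extension. The group $G'$ has an isomorphic maximal torus, so it is also in class (C). In either case Proposition \ref{P:Main} gives $G \simeq G'$. \hfill $\Box$

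\vskip2mm

{\it Proof of Theorem \ref{T:WC}.} We verify $(*)$ by the isogeny argument of \cite[\S4]{PR-WC}. Let $T$ be a generic maximal $K$-torus of $G$. The group $T(K)$ is Zariski-dense in $T$ and has finite torsion, so it contains an element $\gamma$ of infinite order. Choose a weakly commensurable element $\gamma' \in T'(K)$, where $T'$ is a maximal $K$-torus of $G'$.

The Galois module $X(T) \otimes \mathbb{Q}$ is irreducible, so evaluation at $\gamma$ embeds it in $\overline{K}^{\times} \otimes \mathbb{Q}$. By weak commensurability, its image has nonzero intersection with the image of $X(T') \otimes \mathbb{Q}$ under evaluation at $\gamma'$. By irreducibility it is contained in that image. Both modules have dimension $n$, so they are isomorphic, and $T$ is $K$-isogenous to $T'$. By symmetry $(*)$ holds, and Proposition \ref{P:Main} applies. \hfill $\Box$

\begin{remark}
Proposition \ref{P:Types} holds for all groups of type $\textsf{C}_n$. The restriction in (C) enters in \S\ref{S:Herm}, where Jacobson's theorem reduces the local-global step to quadratic forms. This reduction does not apply to algebras of index greater than $2$.
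\end{remark}

\end{document}
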